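\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\C{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\SL}{\operatorname{SL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\title{A construction of klt singularities that no Fano contraction\\ of a smooth variety produces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We exhibit a four dimensional quotient singularity and an isolated Gorenstein
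terminal singularity that cannot lie on the base of a Fano--Mori contraction of
a smooth variety of any dimension. We also give a terminal Fano threefold onto
which no smooth variety of Fano type contracts. Section~\ref{sec!obstruction}
establishes the obstruction, Section~\ref{sec!examples} constructs the
examples, and Section~\ref{sec!final} collects some remarks and questions.
\end{abstract}

\section{Introduction}

A Fano--Mori contraction is a projective surjective morphism $f\colon X\to Z$
with connected fibres, from a smooth complex variety to a normal one, such that
$-K_X$ is $f$-ample (see \cite{AW} for a survey). The base of such a contraction
is known to be klt for a suitable boundary, locally on $Z$ (\cite{Fu},
\cite{Am2}). The global counterpart says that the base of a contraction of a
projective variety of Fano type is again of Fano type (\cite{PS}, \cite{FG}).

It is natural to ask for the converse. Does every klt singularity appear on the
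base of a Fano--Mori contraction, and is every variety of Fano type the base of
a contraction of a smooth one? If $\dim X$ is fixed there are strong
restrictions, because the log discrepancies of a $\Q$-Gorenstein base are
bounded below in terms of $\dim X$. This is due to Birkar \cite{Bi}, after the
toric case of Alexeev and Borisov \cite{AB}. It excludes no individual
singularity, since $\dim X$ may be as large as one likes. In the global setting,
Casagrande \cite{Ca} shows that a surface onto which a Fano manifold contracts
has Picard number at most $9$, but this restriction disappears if $X$ is only of
Fano type.

We show that the answer to both questions is no. The singularity $\C^4/G$, for
an explicit monomial group $G\subset\SL_4(\C)$, does not lie on the base of any
Fano type contraction of a smooth variety. Neither does a certain isolated
Gorenstein terminal singularity. Moreover, no smooth projective variety of Fano
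type contracts onto the Fermat hypersurface of degree $30$ in
$\PP(1,2,3,10,15)$, which is a terminal Fano threefold. No condition is placed
on the dimension or the Picard number of $X$, or on the dimensions of the
fibres. We know of no earlier example of any of these three kinds. Dimension
four is the least possible for a Gorenstein quotient singularity, and dimension
three is the least possible for the global statement.

Section~\ref{sec!obstruction} proves the obstruction
(Theorem~\ref{thm!obstruction}). It says that a $\Q$-Cartier Weil divisor on $Z$
which is not Cartier takes a fractional value on some valuation of log
discrepancy at most one, for a suitable klt boundary. The closest earlier
statement is that a finite subgroup of $\SL_n(\C)$ whose quotient has a crepant
resolution is generated by junior elements (\cite{Ya}, and \cite{Ve} in the
symplectic case). Ambro's canonical bundle formula \cite{Am1} lets us pass from
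crepant resolutions to contractions of arbitrary relative dimension.

The main results are Theorems~\ref{thm!quotient}, \ref{thm!terminal} and
\ref{thm!threefold} in Section~\ref{sec!examples}. The difficulty in applying
the obstruction is that the boundary is unknown, and a boundary can lower log
discrepancies a great deal. We therefore build each local example from the
graded ring of a Galois cover, chosen so that every klt boundary has small
multiplicity at the relevant fixed points. For the terminal example we borrow
from \cite{BGK} the idea of taking Brieskorn exponents with $\sum 1/a_i$ just
above $1$. For the threefold we bound a multiplicity with a test curve, in the
manner of \cite{CPR}. Section~\ref{sec!final} discusses sharpness and what
remains open.

\section{The obstruction}\label{sec!obstruction}

\begin{notation}
We work over $\C$, and follow \cite{KM} for singularities of pairs.
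\begin{enumerate}
\item Varieties are irreducible and quasi-projective. A \emph{contraction} is a
projective surjective morphism of normal varieties with connected fibres.

\item Divisorial valuations have value group $\Z$. If $K_Z+\Gamma$ is
$\Q$-Cartier, $a(v;Z,\Gamma)$ denotes the \emph{log} discrepancy of $v$. The
boundary of a klt pair is an effective $\Q$-divisor. We say sub-klt when
effectivity is not required.

\item If $rW$ is Cartier, with local equation $h$ at the centre of $v$, we put
$v(W)=v(h)/r$.

\item A contraction $f\colon X\to Z$ is \emph{of Fano type} if there is a klt
pair $(X,\Delta)$ with $-(K_X+\Delta)$ ample over $Z$. A projective variety is
of Fano type if its map to a point is.

\item Let $q\colon U\to Z$ be dominant and generically finite, and write
$K_U+\Theta=q^*(K_Z+\Gamma)$. If a divisorial valuation $u$ with a centre on $U$
restricts to $ev$ on $\C(Z)$, then
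\begin{equation}\label{eqn!ramification}
 a(u;U,\Theta)=e\,a(v;Z,\Gamma)
\end{equation}
(see the proof of \cite{KM} Proposition~5.20).
\end{enumerate}
\end{notation}

\begin{defn}
A singularity $(Z,z)$ is \emph{attainable} if there are a contraction
$X\to Z_1$ of Fano type, with $X$ smooth, and a point $z_1\in Z_1$ such that the
completed local rings of $Z$ at $z$ and of $Z_1$ at $z_1$ are isomorphic.
\end{defn}

In particular, every singularity on the base of a Fano--Mori contraction is
attainable. The following theorem is proved in Subsection~\ref{sub!proof}.

\begin{theorem}\label{thm!obstruction}
Let $f\colon X\to Z$ be a contraction, with $X$ smooth and $Z$ affine or
projective. Assume that $(X,\Delta)$ is klt and $-(K_X+\Delta)$ is ample. Let
$W$ be a $\Q$-Cartier Weil divisor on $Z$ which is not Cartier at the point $z$.
Then there are a divisorial valuation $v$ of $\C(Z)$ and a klt pair
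$(Z,\Gamma)$ such that
\begin{enumerate}
\item[(a)] the centre of $v$ on $Z$ contains $z$, and $v(W)\notin\Z$;
\item[(b)] $a(v;Z,\Gamma)\le 1$;
\item[(c)] if $Z$ is projective, then $-(K_Z+\Gamma)$ is ample.
\end{enumerate}
\end{theorem}

\begin{rem}
The proof uses the smoothness of $X$ only through the fact that Weil divisors
on $X$ are Cartier. The theorem therefore holds for locally factorial $X$.
\end{rem}

\subsection{Proof of Theorem~\ref{thm!obstruction}}\label{sub!proof}

We keep the hypotheses of the theorem, and first find the valuation.

\begin{lemma}\label{lem!divisor}
There is a prime divisor $D\subset X$ with $z\in f(D)$ whose coefficient in
$f^*W$ is not an integer.
\end{lemma}

\begin{proof}
Suppose not. After shrinking $Z$ around $z$, the divisor $N=f^*W$ is integral,
hence Cartier, and $rW=\dv(h)$ for some $r>0$ and $h\in\C(Z)$. Since $N$ is
numerically trivial over $Z$, the divisor $N-(K_X+\Delta)$ is $f$-ample. By the
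relative basepoint free theorem (\cite{KM} Theorem~3.24), $bN$ is $f$-free for
all $b\gg0$.

Take a section of $bN$, over a neighbourhood of $z$, which is nonzero at some
point of $f^{-1}(z)$. The fibre is connected and projective, and $N$ has degree
zero on its curves, so the section has no zero on the fibre. Hence $bN$ is
trivial over a neighbourhood of $z$, and so is $(b+1)N$. Shrinking $Z$ again, we
get $N=\dv(\psi)$ with $\psi\in\C(X)$.

Now $\psi^r/h$ is a unit on $X$, hence a unit on $Z$. As $\C(Z)$ is
algebraically closed in $\C(X)$, we have $\psi\in\C(Z)$. Thus $W=\dv(\psi)$ near
$z$, a contradiction.
\end{proof}

The divisor $D$ does not dominate $Z$. By Abhyankar's inequality and \cite{KM}
Lemma~2.45, the restriction of $\ord_D$ to $\C(Z)$ is a positive integer
multiple of a divisorial valuation $v$. The centre of $v$ is $f(D)$, and an
integer multiple of $v(W)$ is not an integer. This proves (a).

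To construct $\Gamma$ we use the following form of \cite{Am1} Theorem~0.2.

\begin{theorem}[Ambro]\label{thm!ambro}
Let $\bar f\colon\bar X\to\bar Z$ be a contraction of projective varieties, and
$\bar\Delta$ a $\Q$-divisor with $K_{\bar X}+\bar\Delta\sim_\Q\bar f^*L$ for a
$\Q$-Cartier $\Q$-divisor $L$. Assume that $(\bar X,\bar\Delta)$ is klt over the
generic point of $\bar Z$. For a projective resolution $g\colon Z'\to\bar Z$
and a prime divisor $Q\subset Z'$, let
\[
 t_Q=\min\bigl\{\,a(u;\bar X,\bar\Delta)/e \;:\;
 u \text{ divisorial},\ u|_{\C(\bar Z)}=e\ord_Q,\ e>0\,\bigr\}
\]
be the log canonical threshold over the generic point of $Q$. Put
\[
 B_{Z'}=\sum_Q(1-t_Q)Q,\qquad M_{Z'}=g^*L-K_{Z'}-B_{Z'}.
\]
Then, for every sufficiently high resolution $Z'$, the divisor $M_{Z'}$ is nef,
and $K_{Z'}+B_{Z'}$ pulls back to $K_{Z''}+B_{Z''}$ on every higher resolution
$Z''$.
\end{theorem}

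\begin{prop}\label{prop!boundary}
There is a klt pair $(Z,\Gamma)$ satisfying (b) and (c) of
Theorem~\ref{thm!obstruction}.
\end{prop}

\begin{proof}
If $Z$ is projective, choose an ample $\Q$-divisor $H$ on $Z$ so small that
$-(K_X+\Delta)-2f^*H$ is ample, and put $L=-2H$. If $Z$ is affine, put $L=0$. In
both cases, adding a general ample $\Q$-divisor to $\Delta$ gives a klt pair
$(X,\Delta')$ with $K_X+\Delta'\sim_\Q f^*L$.

In the projective case let $\bar f=f$ and $\bar\Delta=\Delta'$. In the affine
case let $\bar Z$ be the normalisation of a projective closure of $Z$, and $H$
the pullback of the hyperplane at infinity. Extend $f$ to a contraction
$\bar f\colon\bar X\to\bar Z$ of projective varieties, so that
$\bar f^{-1}(Z)=X$. There is a rational $r$-canonical form $\theta$ with
$\dv(\theta)=-r\Delta'$ on $X$, and we set $\bar\Delta=-\frac1r\dv(\theta)$ on
$\bar X$.

Theorem~\ref{thm!ambro} applies in both cases. Choose $g\colon Z'\to\bar Z$ so
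high that $M=M_{Z'}$ is nef, $B=B_{Z'}$ has simple normal crossing support, and
$v=\ord_P$ for a prime divisor $P\subset Z'$. Let $Q\subset Z'$ be a prime
divisor meeting $g^{-1}(Z)$. Since $(X,\Delta')$ is klt, $t_Q>0$. Hence $(Z',B)$
is sub-klt over $Z$.

If the valuation of some prime divisor of $X$ restricts to a positive multiple
of $\ord_Q$, then $t_Q\le1$, because $\Delta'$ is effective. This is the case
for $Q=P$. It is also the case when $Q$ is not $g$-exceptional, since some
divisor of $X$ then dominates $g(Q)$. So these divisors have nonnegative
coefficient in $B$.

The divisor $M+g^*H$ is nef and big. Hence there is an effective $F$ such that
$M+g^*H-\varepsilon F$ is ample for all small rational $\varepsilon>0$
(\cite{KM} Proposition~2.61). For $\varepsilon$ small and a general effective
$A\sim_\Q M+g^*H-\varepsilon F$, the pair $(Z',B')$ with
$B'=B+\varepsilon F+A$ is still sub-klt over $Z$, and
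\[
 K_{Z'}+B'\sim_\Q g^*(L+H).
\]
Let $\Gamma=(g_*B')|_Z$. This divisor is effective, we have
$K_Z+\Gamma\sim_\Q(L+H)|_Z$, and $K_{Z'}+B'=g^*(K_Z+\Gamma)$ over $Z$. Thus
$(Z,\Gamma)$ is klt. The coefficient of $P$ in $B'$ is nonnegative, which gives
(b). In the projective case $L+H=-H$, which gives (c).
\end{proof}

This completes the proof of Theorem~\ref{thm!obstruction}.

\subsection{Finite quotients}

Let a finite group $G$ act on a normal affine variety $Y$, freely in codimension
one and with a fixed point $o$. Put $Z=Y/G$ and let $z$ be the image of $o$.
Assume that $\varphi\ne0$ is a regular function on $Y$ which is semi-invariant
with nontrivial character $\chi$.

The divisor of $\varphi$ is the pullback of a $\Q$-Cartier Weil divisor $W$ on
$Z$. This divisor is not Cartier at $z$. Indeed, if $\psi$ were a local
equation, then $\varphi/\psi$ would be a semi-invariant of character $\chi$ with
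a nonzero value at the fixed point $o$.

Suppose that $(Z,z)$ is attainable, by way of $X\to Z_1$. By \cite{Ar}
Corollary~2.6, $(Z,z)$ and $(Z_1,z_1)$ have a common \'etale neighbourhood
$Z^\circ$. We may take it affine and connected, with a single point over $z$.
The base change of $X$ to $Z^\circ$ satisfies the hypotheses of
Theorem~\ref{thm!obstruction}. The scheme $Y\times_ZZ^\circ$ is irreducible,
since it is normal and $G$ permutes its components transitively while fixing a
point. From now on, whenever $(Z,z)$ is assumed attainable, we make this base
change in $Z$, in $Y$ and in all varieties over $Y$, and keep their names. This
does not affect the fibres over $z$ or the completed local rings at their
points.

\begin{cor}\label{cor!quotient}
If $(Z,z)$ is attainable, there are a $G$-invariant klt pair $(Y,\Gamma_Y)$, a
divisorial valuation $u$ whose centre on $Y$ contains $o$, and an element
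$\tau\in G$ of some order $e$, with the following properties.
\begin{enumerate}
\item[(a)] $\chi(\tau)\ne1$ and $a(u;Y,\Gamma_Y)\le e$.
\item[(b)] The centre of $u$ on $Y$, or on an equivariant blowup of $Y$, is
fixed pointwise by $\tau$.
\item[(c)] There is a primitive $e$th root of unity $\zeta$ such that, if
$y\in\C(Y)^*$ and $\tau^*y=\lambda y$ with $\lambda\in\C$, then
$\lambda=\zeta^{u(y)}$.
\end{enumerate}
\end{cor}

\begin{proof}
Take $v$ and $\Gamma$ from Theorem~\ref{thm!obstruction}. Let $\Gamma_Y$ be the
pullback of $\Gamma$, and $u$ a divisorial valuation of $\C(Y)$ restricting to
$ev$. The inertia group of $u$ is cyclic of order $e$. A generator $\tau$ acts
trivially on the residue field of $u$, and by a primitive $e$th root of unity
$\zeta$ on $\mathfrak m_u/\mathfrak m_u^2$. This gives (b) and (c). Since
$u(\varphi)/e=v(W)$ is not an integer, $\chi(\tau)=\zeta^{u(\varphi)}\ne1$. The
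remaining assertions follow from (\ref{eqn!ramification}).
\end{proof}

We will contradict the inequality in (a) by means of the next estimate.

\begin{lemma}\label{lem!estimate}
Let $s,y_1,\dots,y_d$ be part of a system of local coordinates centred at a
point $p$ of a smooth variety $U$, and let $E=\{s=0\}$. Let $\Theta=bE+\Theta'$,
where $\Theta'$ is effective near $p$ and does not contain $E$. Assume that
\[
 \mult_p(\Theta'|_E)<\mu\le1
\]
for a rational number $\mu$. Then every divisorial valuation $u$ whose centre
contains $p$ satisfies
\[
 a(u;U,\Theta)\ \ge\ (1-b)\,u(s)+(1-\mu)\sum_{i=1}^d u(y_i).
\]
If $\Theta'=0$, the inequality also holds with $\mu=0$.
\end{lemma}

\begin{proof}
The divisor $\mu^{-1}\Theta'|_E$ has multiplicity less than one at $p$, so it
defines a klt pair near $p$ (\cite{La} Proposition~9.5.13). By inversion of
adjunction (\cite{KM} Theorem~5.50), $(U,E+\mu^{-1}\Theta')$ is log canonical
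near $p$. So is the normal crossing pair $(U,E+\sum\{y_i=0\})$, whence
$a(u;U,E)\ge\sum u(y_i)$. The result follows from
\[
 a(u;U,\Theta)=(1-b)\,u(s)+\mu\,a(u;U,E+\mu^{-1}\Theta')+(1-\mu)\,a(u;U,E).
\]
For the last assertion, let $\mu$ tend to zero.
\end{proof}

\section{The construction of the examples}\label{sec!examples}

\subsection{A quotient singularity}

Fix an odd integer $k\ge13$. Let $A\subset\SL_4(\C)$ be the group of diagonal
matrices of determinant one whose diagonal entries are $k$th roots of unity, and
define
\[
 \sigma(x_1,x_2,x_3,x_4)=(x_2,x_3,x_4,-x_1).
\]
The element $\sigma$ has determinant one and order $8$, and it normalises $A$.
We set
\[
 G=A\rtimes\langle\sigma\rangle\subset\SL_4(\C),
\]
a group of order $8k^3$. It contains no reflections, and $\C^4/G$ has Gorenstein
canonical singularities. The polynomial
\[
 \varphi=x_1^{2k}-x_2^{2k}+x_3^{2k}-x_4^{2k}
\]
is semi-invariant. Its character $\chi$ is trivial on $A$, and
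$\chi(\sigma)=-1$.

\begin{lemma}\label{lem!eigen}
If $\tau\in G$ and $\chi(\tau)\ne1$, then the eigenvalues of $\tau$ are the four
primitive eighth roots of unity, and no eigenvector of $\tau$ has a zero
coordinate.
\end{lemma}

\begin{proof}
We have $\tau\in A\sigma^j$ with $j$ odd, so $\tau$ is a monomial matrix whose
permutation is a $4$-cycle. Its characteristic polynomial is therefore
$\lambda^4+\det\tau=\lambda^4+1$. The set of vanishing coordinates of an
eigenvector is stable under the $4$-cycle, hence empty.
\end{proof}

\begin{lemma}\label{lem!mult}
Let $T$ be an effective $A$-invariant $\Q$-divisor of degree $d$ on $\PP^3$, and
$p$ a point with no zero coordinate. Then $\mult_pT\le d/k$.
\end{lemma}

\begin{proof}
We may assume that $T$ is integral. Its equation $h$ is then semi-invariant
under $A$. Let $(c_1,\dots,c_4)$ be the difference of the exponent vectors of
two monomials of $h$. Semi-invariance gives $c_1\equiv\dots\equiv c_4\pmod k$,
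and homogeneity gives $\sum c_i=0$. As $k$ is odd, every $c_i$ is divisible by
$k$.

Hence $h$ is a monomial times $P(x_1^k,\dots,x_4^k)$, where $P$ is a form of
degree at most $d/k$. The monomial does not vanish at $p$, and the $k$th power
map of $\PP^3$ is \'etale at $p$. So $\mult_pT\le\deg P$.
\end{proof}

\begin{theorem}\label{thm!quotient}
For every $n\ge4$, the Gorenstein quotient singularity
$(\C^4/G)\times\C^{n-4}$, at the origin, is not attainable.
\end{theorem}

\begin{proof}
Suppose first that $\C^4/G$ is attainable. Take $\Gamma_Y,u,\tau$ from
Corollary~\ref{cor!quotient}, applied to $Y=\C^4$. By Lemma~\ref{lem!eigen},
$\tau$ has order $8$, so
\begin{equation}\label{eqn!eight}
 a(u;Y,\Gamma_Y)\le8.
\end{equation}

Let $U\to Y$ be the blowup of the origin, with exceptional divisor $E=\PP^3$,
and put $d=\mult_o\Gamma_Y$. The pullback of $K_Y+\Gamma_Y$ is
$K_U+(d-3)E+\Theta'$, where $\Theta'$ is the strict transform of $\Gamma_Y$.
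Since the pair is klt, $d<4$. The divisor $\Theta'|_E$ is $A$-invariant of
degree $d$.

The centre of $u$ on $U$ meets $E$ in some point $p$, which is fixed by $\tau$.
Lemmas~\ref{lem!eigen} and \ref{lem!mult} give
$\mult_p(\Theta'|_E)<4/k$.

Choose linear coordinates $\ell_0,\dots,\ell_3$ diagonalising $\tau$, with
$p=(1:0:0:0)$. Then $s=\ell_0$ and $y_j=\ell_j/\ell_0$, for $j=1,2,3$, are local
coordinates at $p$. The eigenvalues of $\tau$ on the $y_j$ are the three
nontrivial fourth roots of unity. By Corollary~\ref{cor!quotient}(c), the
nonnegative integers $u(y_j)$ are congruent to $2,4,6$ modulo $8$ in some order,
so their sum is at least $12$. Lemma~\ref{lem!estimate} now gives
\[
 a(u;Y,\Gamma_Y)\ \ge\ 12\,(1-4/k)\ >\ 8,
\]
which contradicts (\ref{eqn!eight}).

Now let $n>4$ and suppose that the product is attainable. Then some \'etale
neighbourhood $Z^\circ$ of its origin is the base of a Fano type contraction
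from a smooth variety $X$, with boundary $\Delta$. Consider the fibres over a
general point $t\in\C^{n-4}$. The fibre $Z^\circ_t$ is \'etale over $\C^4/G$ and
has a point over the origin. By generic smoothness and Bertini's theorem, $X_t$
is smooth and $(X_t,\Delta|_{X_t})$ is klt. So $X_t\to Z^\circ_t$ is a
contraction of Fano type over each connected component of $Z^\circ_t$. This
contradicts the case $n=4$.
\end{proof}

\subsection{An isolated terminal singularity}

Put $m=231$. Let $b_1,\dots,b_{m+6}$ be the sequence
\[
 \underbrace{1,\dots,1}_{6},\quad \underbrace{m,\dots,m}_{m-4},\quad
 m-2,\ m-2,\quad m+2,\ m+2,
\]
and consider the hypersurface
\[
 Y=\Bigl\{\,\sum_{i=1}^{m+6}x_i^{7b_i}=0\,\Bigr\}\subset\C^{m+6},
\]
which is singular only at the origin $o$. We set $\ell=m(m^2-4)$ and give $x_i$
the weight $w_i=\ell/b_i$. The equation has weight $7\ell$, and
\begin{equation}\label{eqn!sixteen}
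 \sum_i w_i=6\ell+(m-4)(m^2-4)+4m^2=7\ell+16 .
\end{equation}

Let $\Z/7$ act diagonally, on $x_1,\dots,x_6$ with characters $1,\dots,6$ and on
each of the other $m$ variables with character $1$. The equation is invariant,
and the action is free away from $o$. The characters add up to $21+m$, a
multiple of $7$, so the standard generator of $\omega_Y$ is invariant. Hence
\[
 Z=Y/(\Z/7)
\]
has an isolated Gorenstein singularity, of dimension $236$.

For a divisorial valuation $u$ with centre $o$ we define the positive integer
\[
 n(u)=\min_i\, b_i\,u(x_i),
\]
and the sum of nonnegative terms
\[
 \delta(u)=\sum_i\Bigl(u(x_i)-\frac{n(u)}{b_i}\Bigr).
\]

\begin{prop}\label{prop!cone}
Let $u$ be a divisorial valuation with centre $o$.
\begin{enumerate}
\item[(a)] $a(u;Y,0)\ge\sum_iu(x_i)-7n(u)\ge\delta(u)$.
\item[(b)] If $(Y,\Gamma_Y)$ is klt near $o$, then
$a(u;Y,\Gamma_Y)\ge\delta(u)/2$.
\end{enumerate}
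The same holds on an \'etale neighbourhood of $o$.
\end{prop}

\begin{proof}
Choose $j$ with $b_ju(x_j)=n(u)$, and let $F$ be the smooth hypersurface
$Y\cap\{x_j=1\}$. Put $U=\C\times F$ and $E=\{0\}\times F$, and define
\[
 q\colon U\to Y,\qquad q(s,\xi)=(s^{w_i}\xi_i)_i .
\]
This map is \'etale away from $E$. By (\ref{eqn!sixteen}), the generator of
$\omega_Y$ pulls back to $s^{15}$ times a generator of $\omega_U$. Thus
$q^*K_Y=K_U-15E$.

Let $u'$ be a divisorial valuation of $\C(U)$ restricting to $e'u$, with
$e'>0$. Then
\[
 u'(s)=e'\,\frac{n(u)}{\ell}>0,\qquad
 u'(\xi_i)=e'\Bigl(u(x_i)-\frac{n(u)}{b_i}\Bigr)\ge0 .
\]
So $u'$ has a centre on $U$, contained in $E$. Let $p$ be a point of this
centre. By the equation of $F$, some $\xi_i$ with $i\ne j$ is nonzero at $p$,
and it can be eliminated locally. Hence $s$ and those $\xi_i$ which vanish at
$p$ are part of a system of local coordinates. The other $\xi_i$ have value
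zero under $u'$.

Lemma~\ref{lem!estimate} with $\Theta=-15E$, together with
(\ref{eqn!ramification}) and (\ref{eqn!sixteen}), gives
\[
 a(u;Y,0)\ \ge\ \frac{16\,n(u)}{\ell}+\delta(u)\ =\ \sum_iu(x_i)-7n(u).
\]
This proves (a).

For (b), write $\Gamma_Y=\frac1r\dv(h)$ near $o$. Let $h_d$ be the nonzero term
of least weight $d$ in the expansion of $h$ in the completed local ring. Then
\[
 q^*(K_Y+\Gamma_Y)=K_U+\Bigl(\frac dr-15\Bigr)E+\Theta',\qquad
 \Theta'|_E=\frac1r\dv(h_d|_F),
\]
and $d/r<16$ because the pair is klt.

The least of the weights $w_i$ is $m(m-2)$, so $h_d$ has ordinary degree at most
$d/(m(m-2))$. The hypersurface $F$ has degree $7(m+2)$. By B\'ezout's theorem,
\[
 \mult_p(\Theta'|_E)\ <\ \frac{16\cdot7(m+2)}{m(m-2)}\ =\ \frac{26096}{52899}\ <\ \frac12 .
\]
Now (b) follows from Lemma~\ref{lem!estimate} with $\mu=1/2$ and from
(\ref{eqn!ramification}). The argument is unchanged by base change to an
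\'etale neighbourhood of $o$.
\end{proof}

\begin{lemma}\label{lem!fifteen}
If the inertia group of a divisorial valuation $u$ with a centre on $Y$ is all
of $\Z/7$, then $u$ has centre $o$ and $\delta(u)\ge15$.
\end{lemma}

\begin{proof}
The centre is fixed pointwise, so it is $o$. The functions $x_1,\dots,x_6$ have
distinct characters. As in Corollary~\ref{cor!quotient}(c), the integers
$u(x_1),\dots,u(x_6)$ are therefore distinct. Each is at least $n(u)$, so
$\delta(u)\ge0+1+\dots+5$.
\end{proof}

\begin{lemma}\label{lem!ceil}
For every integer $n\ge1$, the integer
$\Phi(n)=\sum_{i>6}\lceil n/b_i\rceil-n$ is at least $2$.
\end{lemma}

\begin{proof}
Write $n=mc-j$, with $c\ge1$ and $0\le j<m$. By (\ref{eqn!sixteen}) we have
$\sum_{i>6}1/b_i>1$. So if $j\ge2$, then
\[
 \Phi(n)>\sum_{i>6}\bigl(\lceil n/b_i\rceil-n/b_i\bigr)\ge(m-4)j/m>1 .
\]
Assume now that $j\le1$. A direct calculation gives
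\[
 \Phi(n)=j+2\Bigl(\Bigl\lceil\frac{2c-j}{m-2}\Bigr\rceil-t\Bigr),
 \qquad\text{where } t=\Bigl\lfloor\frac{2c+j}{m+2}\Bigr\rfloor .
\]
It suffices to show that $2c-j>t(m-2)$. This is clear for $t=0$. For $t\ge1$ we
have $2c-j\ge t(m+2)-2>t(m-2)$.
\end{proof}

\begin{theorem}\label{thm!terminal}
The isolated Gorenstein singularity $Z=Y/(\Z/7)$ is terminal and is not
attainable.
\end{theorem}

\begin{proof}
Let $v$ be a divisorial valuation centred at the singular point, and let $u$ be
a divisorial valuation of $\C(Y)$ restricting to $ev$. Then $e=1$ or $e=7$. If
$e=1$, we use $u(x_i)\ge\lceil n(u)/b_i\rceil$, Proposition~\ref{prop!cone}(a)
and Lemma~\ref{lem!ceil} to get
\[
 a(v;Z,0)=a(u;Y,0)\ge\Phi(n(u))\ge2 .
\]
If $e=7$, then $a(v;Z,0)\ge\delta(u)/7\ge15/7$ by Lemma~\ref{lem!fifteen}.
Hence $Z$ is terminal.

Suppose that the singularity is attainable. Corollary~\ref{cor!quotient}, with
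$\varphi=x_1$, gives a klt pair $(Y,\Gamma_Y)$ and a valuation $u$ with inertia
group $\Z/7$ such that $a(u;Y,\Gamma_Y)\le7$. But
Proposition~\ref{prop!cone}(b) and Lemma~\ref{lem!fifteen} give
$a(u;Y,\Gamma_Y)\ge15/2$, a contradiction.
\end{proof}

\subsection{A Fano threefold}

Consider the quasismooth hypersurface
\[
 V=\{\,x^{30}+y^{15}+z^{10}+t^3+w^2=0\,\}\subset\PP(1,2,3,10,15).
\]
It is a terminal Fano threefold (cf.~\cite{CPR}). Its singularities are three
points of type $\frac12(1,1,1)$, two of type $\frac13(1,1,2)$ and one of type
$\frac15(1,2,3)$. The affine cone over $V$ is a four dimensional hypersurface
with an isolated singularity, hence factorial (\cite{Gr} Expos\'e~XI,
Corollaire~3.14). So the class group of $V$ is generated by the class $H$ of
$\mathcal O_V(1)$, and we have $-K_V\sim H$ and $H^3=1/30$.

The chart $\{y\ne0\}$ is the quotient of the smooth threefold
\[
 U=\{\,x^{30}+1+z^{10}+t^3+w^2=0\,\}\subset\C^4
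\]
by the involution $(x,z,t,w)\mapsto(-x,-z,t,-w)$. Let $p\in U$ be the isolated
fixed point $(0,0,-1,0)$, and $\bar p$ its image in $V$. The functions $x,z,w$
are local coordinates at $p$. We set
\[
 S=\{x=0\}\subset V,\qquad C=\{x=z=0\}\subset S,
\]
and let $E\subset U$ be the preimage of $S$. The surface $S$ is irreducible with
quotient singularities, and $C$ is an irreducible curve with $C\sim_\Q3H|_S$.

\begin{lemma}\label{lem!testcurve}
Let $T\sim_\Q dH|_S$ be an effective $\Q$-divisor on $S$. Its pullback to $E$
has multiplicity at most $d/3$ at $p$.
\end{lemma}

\begin{proof}
Write $T=cC+\Omega$, where $\Omega$ is effective and does not contain $C$. Then
$\Omega\sim_\Q(d-3c)H|_S$, so $d-3c\ge0$. The pullback of $C$ to $E$ is smooth
at $p$. Let $\nu$ be the multiplicity at $p$ of the pullback of $\Omega$. The
local intersection number of $\Omega$ and $C$ at $\bar p$ is at least $\nu/2$,
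and therefore
\[
 \frac\nu2\ \le\ \Omega\cdot C\ =\ 3(d-3c)H^3\ =\ \frac{d-3c}{10}.
\]
Hence $c+\nu\le c+(d-3c)/5\le d/3$.
\end{proof}

\begin{theorem}\label{thm!threefold}
There is no contraction $X\to V$ with $X$ a smooth projective variety of Fano
type. In particular, no Fano or weak Fano manifold contracts onto $V$.
\end{theorem}

\begin{proof}
Suppose there is one. The divisor $S$ is not Cartier at $\bar p$, because $x$ is
anti-invariant. Apply Theorem~\ref{thm!obstruction} to $W=S$ at $\bar p$, to get
$v$ and $\Gamma$. By part (c) of that theorem, $\Gamma\sim_\Q\gamma H$ with
$\gamma<1$.

Since $S$ is Cartier on a punctured neighbourhood of $\bar p$ and
$v(S)\notin\Z$, the centre of $v$ is $\bar p$. Let $u$ be a divisorial valuation
of $\C(U)$ over $v$, and $\Theta$ the pullback of $\Gamma$ to $U$. Then $u$ has
centre $p$, and (\ref{eqn!ramification}) gives $a(u;U,\Theta)\le2$.

Write $\Gamma=bS+\Gamma'$, where $\Gamma'$ does not contain $S$, and
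correspondingly $\Theta=bE+\Theta'$. We have $0\le b\le\gamma<1$. By
Lemma~\ref{lem!testcurve},
\[
 \mult_p(\Theta'|_E)\le\frac{\gamma-b}{3}<\frac{1-b}{3}.
\]
Each of $u(x),u(z),u(w)$ is at least one. So Lemma~\ref{lem!estimate}, with
$\mu=(1-b)/3$, gives
\[
 a(u;U,\Theta)\ \ge\ (1-b)+2\Bigl(1-\frac{1-b}{3}\Bigr)\ =\ 2+\frac{1-b}{3}\ >\ 2,
\]
a contradiction.
\end{proof}

\section{Closing remarks and questions}\label{sec!final}

\begin{rem}
The dimension in Theorem~\ref{thm!threefold} is minimal. If $(Z,\Gamma)$ is a
klt surface pair and $f\colon X\to Z$ is the minimal resolution, then
$f^*(K_Z+\Gamma)=K_X+\Delta$ with $\Delta$ effective. A small perturbation of
$\Delta$ shows that $f$ is of Fano type, and that $X$ is of Fano type if
$-(K_Z+\Gamma)$ is ample and $Z$ is projective.

The dimension in Theorem~\ref{thm!quotient} is minimal among Gorenstein quotient
singularities. Those of dimension at most three have projective crepant
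resolutions (\cite{BKR}), and these are contractions of Fano type.
\end{rem}

\begin{rem}
Theorem~\ref{thm!quotient} fails if $K_X$ is allowed to be numerically trivial
over the base. For each subgroup $P\subset G$ of prime order, let $P$ act
faithfully by translations on an elliptic curve $E_P$. Then $G$ acts on the
abelian variety of $P$-equivariant maps $G\to E_P$, and evaluation at the
identity shows that $P$ acts freely there. So $G$ acts freely on the product $F$
of these abelian varieties. The contraction $(\C^4\times F)/G\to\C^4/G$ has a
smooth source whose canonical class is torsion.
\end{rem}

\begin{rem}
We do not know whether every klt singularity of dimension three is attainable.
We have made no effort to optimise the dimension in
Theorem~\ref{thm!terminal}. What is the least dimension of a terminal
singularity that is not attainable?
\end{rem}

\begin{rem}
Theorem~\ref{thm!obstruction} gives no information when the local class group is
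torsion free. Is every rational hypersurface singularity attainable? The theorem
also needs connected fibres, and we do not know whether $V$ has a finite cover
which is smooth and of Fano type.
\end{rem}

\end{document}
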